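# A Fabry gap theorem on compact symmetric spaces and sharp support theorems for the cosine transform

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a gap theorem on every compact symmetric space. A nonzero distribution that vanishes near the $r$-skeletons of the maximal flats through a point has at least $cm^{r+1}$ nonzero harmonics of degree at most $m$. On Grassmannians the exponent is sharp for every $r$. For the cosine and Radon transforms on Grassmannians we determine the least dimension of a support, the least dimension of a uniqueness set, and the Schubert varieties that carry an element of the range. We also find the exact order of vanishing along the Schubert divisor that forces a cosine transform to vanish. Finally, we characterize the uniqueness sets in Schneider's injectivity theorem, which proves a conjecture of Faifman.

## 1. Introduction

Let $f$ be a distribution on a homogeneous space of a compact connected Lie group $G$. Its *spectrum* $\Lambda(f)$ is the set of highest weights $\mu$ with
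$$f_\mu=d_\mu\int_G\chi_\mu(g^{-1})\,gf\,dg\neq0,$$
where $d_\mu$ is the dimension and $\chi_\mu$ the character. Put $N_f(m)=\#\{\mu\in\Lambda(f):|\mu|\le m\}$. We write $N_f\gtrsim m^s$ if $\liminf_{m\to\infty}m^{-s}N_f(m)>0$.

For $\mathrm{Gr}_k=\mathrm{Gr}_k(\mathbb R^n)$ put
$$\kappa=\min(k,n-k),\qquad l=\max(k,n-k).$$
The $\mathrm O(n)$-types on $\mathrm{Gr}_k$ are indexed by even partitions $\lambda_1\ge\dots\ge\lambda_\kappa\ge0$. Passing to $\mathrm{SO}(n)$ changes $N_f$ by a factor of at most two. For $\dim F=n-k$, the Schubert divisor is $\Xi_F=\{E:E\cap F\ne0\}$. Its complement is an open Schubert cell.

The range of the cosine transform
$$\mathcal Ch(E)=\int|\cos(E,E')|\,h(E')\,dE'$$
consists of the distributions with spectrum in $\{\lambda_2\le2\}$. If $r=\min(p,n-p)<\kappa$, the range of the Radon transform from $\mathrm{Gr}_p$ consists of those with spectrum in $\{\lambda_{r+1}=0\}$. See [3, 12] and [8, §2].

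### Known results

On the circle, Fabry's gap theorem implies that a nonzero distribution whose spectrum has density zero cannot vanish on an interval. For distributions on a torus supported in a small cube, density results follow from the work of Ronkin [20] and Berndtsson [4]. Non-abelian uniqueness theorems are known under lacunarity [19] or decay [6] hypotheses.

On Grassmannians, the strongest results I know are due to Faifman [8]:

- A nonzero distribution supported at **one point** has spectrum of density one.
- For $2\le k\le n-2$, a cosine transform that vanishes near $\Xi_F$, or exponentially fast at $\Xi_F$, is zero. The same holds for the Radon transforms above.

The second result needs invariance of the range under $\mathrm{GL}_n$. Faifman asks how small the support can be for a given spectrum, and what restrictions the support of a cosine transform obeys (Questions 1 and 2 of [8]). He poses four specific questions (Questions 3–6) and a conjecture on odd valuations.

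### New results

Let $X=G/K$ be a compact symmetric space with base point $o$ and maximal flat $\exp(\mathfrak a)o=\mathfrak a/\Gamma$. Fix any locally finite, $\Gamma$-periodic, face-to-face tiling of $\mathfrak a$ by compact convex polytopes. Let $\mathfrak a^{(r)}$ be its $r$-skeleton.

**Theorem A.** *Let $0\le r<\operatorname{rank}X$. If $f\neq0$ vanishes near $K\exp(\mathfrak a^{(r)})o$, then $N_f\gtrsim m^{r+1}$.*

Nothing is assumed about the shape of the spectrum or the size of the coefficients. The Voronoi tiling gives a simple special case: *if the support of $f\ne0$ misses the cut locus of some point, then its spectrum has positive lower density.*

**Theorem B.** *Let $f\ne0$ be a distribution on $\mathrm{Gr}_k$.*

1. *Let $0\le r<\kappa$. If $f$ vanishes near $\{E:\dim E\cap E_0\ge k-r\}$ for some $E_0\in\mathrm{Gr}_k$, then $N_f\gtrsim m^{r+1}$. This exponent is optimal for all $k,n,r$. The hypothesis holds whenever $\mathcal H^{(k-r)(n-k-r)}(\operatorname{supp}f)=0$.*
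2. *Suppose that, near one of its points, $\operatorname{supp}f$ lies in a smooth submanifold of dimension at most $d<\kappa l$. If $n\ge3\kappa-3$ or $d<l$, then*
$$N_f\gtrsim m^{\kappa-\lfloor d/l\rfloor},$$
*and this exponent is optimal. In all cases $N_f\gtrsim m^s$ with $s=\lceil(\kappa l-d)/\max(l,2\kappa-3)\rceil$.*

In particular, the spectrum has positive lower density whenever the support is finite, or merely lies in an open Schubert cell. This answers the first part of Question 4. Its second part, on submanifolds, is answered exactly for $n\ge3\kappa-3$. In the remaining range I determine the exponent only within a factor of two.

Next let $1\le r<\kappa$. Let $\mathcal A$ be any space of distributions on $\mathrm{Gr}_k$ such that:

- $\lambda_{r+1}$ is bounded on the spectrum of each element of $\mathcal A$;
- $\mathcal A$ contains all distributions with spectrum in $\{\lambda_{r+1}=0\}$.

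The ranges of the cosine transform ($r=1$) and of the Radon transforms are examples. A closed set is a *uniqueness set* if no nonzero element of $\mathcal A$ vanishes near it. For a complete flag $F_\bullet$ and subspaces $A\subset B$, put
$$Z_r=\bigcup_{a+b=r}\{E:\dim E\cap F_{k-a+b}\ge k-a\},\qquad Y(A,B)=\{E:A\subset E\subset B\},$$
where $a,b\ge0$.

**Theorem C.**

1. *A union of Schubert varieties of $F_\bullet$ is a uniqueness set if and only if it contains $Z_r$.*
2. *The least Hausdorff dimension of a uniqueness set is $rl$.*
3. *The least Hausdorff dimension of the support of a nonzero element of $\mathcal A$ is $(\kappa-r)l$.*
4. *A Schubert variety contains the support of a nonzero element of $\mathcal A$ if and only if it contains some $Y(A,B)$ with $\dim A+\operatorname{codim}B=r$.*

Part 4 answers Question 3. For the cosine transform, part 1 replaces $\Xi_F$, of dimension $k(n-k)-1$, by
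$$Z_1=\{E\supset F_{k-1}\}\cup\{E\subset F_{k+1}\},$$
which has the optimal dimension $\max(k,n-k)$.

Klain functions, projection functions and section functions all have spectrum in $\{\lambda_2\le2\}$; see [3] and [8, §4]. Combining Theorem C with the theorems of Klain, Aleksandrov and Funk gives the following for $2\le k\le n-2$. **The $k$-planes in any neighbourhood of $Z_1$ determine** an even $k$-homogeneous valuation from its restrictions, an origin-symmetric convex body with interior from its projection volumes, and an origin-symmetric star body from its section volumes.

**Theorem D.** *Let $2\le k\le n-2$ and let $h$ be smooth. If $\mathcal Ch$ and its derivatives of order at most two vanish on $\Xi_F$, then $\mathcal Ch=0$. This fails with "one" in place of "two".*

So the answer to Question 5 is yes, with order two in place of infinite order. The answer to Question 6 is no.

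Let $\mathrm{Val}_k^\pm$ denote the even and odd continuous, translation-invariant, $k$-homogeneous valuations on $\mathbb R^n$.

**Theorem E.** *Let $1\le k\le n-2$, fix either sign, and let $Z\subset\mathrm{Gr}_{k+1}$ be closed. The following are equivalent:*

- *every $\phi\in\mathrm{Val}_k^\pm$ with $\phi|_H=0$ for all $H$ near $Z$ is zero;*
- *the subspaces $H\in Z$ cover $\mathbb R^n$.*

If $2\le k\le n-2$ and $\dim F=n-k$, the subspaces $H$ with $\dim H\cap F\ge2$ cover $\mathbb R^n$. This proves the conjecture in [8, §6.2].

### Method

The main new tool is Theorem 3.1, a local theorem that combines Fabry's theorem with Holmgren's. Its case $q=0$ is a variant of the results of Kashiwara–Vergne [15] together with Hörmander's theorem on normals to supports [14, §8.5]. The use of such results in integral geometry goes back to Boman–Quinto [7].

Averaging over conjugacy classes is also used in [19]. The division in Lemma 2.1 is in the spirit of Malgrange's lemma. The last step of §3 follows Sjöstrand's proof of Holmgren's theorem [22], and the sliding argument in §4 is modelled on Bony's propagation of normals [14, §8.5].

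## 2. Sparse exponential sums

**Lemma 2.1.** *Let $q\ge1$ and $R,c>0$, and let $\Omega\subset\mathbb R^q$ be a neighbourhood of the hemisphere $\{|t|=R,\ t_1\ge0\}$. Let $\tau\to\infty$ along a sequence. Let $P=P_\tau$ be a linear combination of $o(\tau^q)$ characters $e^{i\langle\nu,t\rangle}$, with*
$$|P|\le1\ \text{ on }\mathbb R^q,\qquad |P|\le e^{-c\tau}\ \text{ on }\Omega.$$
*Then $|P(0)|\le e^{-c'\tau}$ for large $\tau$. The constant $c'>0$ and the threshold depend only on $R,\Omega,c$ and the bound on the number of characters.*

*Proof.* Choose an integer $M=o(\tau)$ with $(M+1)^q$ larger than the number of characters. There is a polynomial $Q(w)=\sum Q_mw^m$, of degree at most $M$ in each variable and with $\max|Q_m|=1$, that vanishes at all the points $(e^{-i\nu_j/\tau})_{j\le q}$. Hence
$$\sum_mQ_mP((n-m)/\tau)=0\qquad(n\in\mathbb Z^q).$$

Put $V(w)=\sum_{|n|\le R\tau}P(n/\tau)w^n$. By this recurrence, the coefficient of $w^n$ in $QV$ vanishes unless $\big||n|-R\tau\big|\le\sqrt q\,M$. Each coefficient has modulus at most $(M+1)^q$. For a fixed small $a>0$ and large $\tau$, those with $n_1\ge-a\tau$ have modulus at most $(M+1)^qe^{-c\tau}$.

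Let $b=c/(4R)$ and $\mathbb T=\{|w_1|=e^b,\ |w_2|=\dots=|w_q|=1\}$. On $\mathbb T$, each term of $QV$ is bounded by $(M+1)^q\max(e^{-ab\tau},e^{-c\tau/2})$. All exponents are $O(\tau)$. So there are fixed $\eta\in(0,1)$ and $c'>0$ such that $|QV|\le e^{-2c'\tau}$ on every closed polydisc of radius $\eta$ centred on $\mathbb T$.

Fix $w\in\mathbb T$. The polynomial $\zeta\mapsto Q(w+\eta\zeta)$ has a coefficient of modulus at least $e^{-CM}$. By Mahler's inequality [17], each of its coefficients is at most $2^{qM}$ times its geometric mean on the unit torus. Plurisubharmonicity now gives
$$\log|V(w)|\le\operatorname*{mean}_{|\zeta_j|=1}\big(\log|QV|-\log|Q|\big)(w+\eta\zeta)\le-2c'\tau+O(M).$$
Finally, $P(0)$ is the mean of $V$ over $\mathbb T$. ∎

## 3. The local theorem

Let $X$ be any homogeneous space of $G$, and fix an invariant inner product on $\mathfrak g$.

An *exterior normal* of a closed set $S\subset X$ at $x\in S$ is a covector $\xi=d\psi(x)\neq0$, where $\psi$ is smooth and $\psi|_S$ has a local maximum at $x$. Its *moment* $J\in\mathfrak g\setminus0$ is defined by $\langle J,Y\rangle=\xi(Yx)$.

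Let $\mathfrak z(J)\subset\mathfrak g$ be the subspace fixed by the stabilizer of $J$. That stabilizer is connected, so $\mathfrak z(J)$ is the centre of the centralizer of $J$. Choose a maximal abelian subalgebra $\mathfrak t\ni J$ and positive roots making $J$ dominant. Then $J\in\mathfrak z(J)\subset\mathfrak t$.

**Theorem 3.1.** *Let $\xi$ be an exterior normal of $S=\operatorname{supp}f$ at $x$, with moment $J$. Let $\mathfrak b\subset\mathfrak z(J)$ be a subspace of dimension $q\ge0$. Suppose that, for some $R>0$ and $v\in\mathfrak g$,*
$$e^tx\notin S\quad\text{whenever }t\in\mathfrak b,\ |t|=R,\ \langle v,t\rangle\ge0.\tag{1}$$
*Then for every $\delta_0>0$,*
$$\liminf_{\tau\to\infty}\tau^{-q}\,\#\{\mu\in\Lambda(f):|\mu-\tau J|<\delta_0\tau\}>0.$$

For $q=0$, condition (1) is vacuous.

*Proof.* Normalize $|J|=1$. Suppose the count is $o(\tau^q)$ along a sequence. From now on $\tau$ is a large member of that sequence.

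Embed $X$ as an orbit in the unit sphere of an orthogonal representation $\mathbb R^D$, and identify $\xi$ with a vector in $T_xX\subset\mathbb R^D$. Let $h_S(y)=\max_{p\in S}\langle y,p\rangle$. Define the entire function
$$\Phi(z)=e^{-\tau}\big\langle f,e^{\tau\langle z,\cdot\rangle}\big\rangle,\qquad z\in\mathbb C^D,$$
where the inner product is extended bilinearly. On bounded sets, the Paley–Wiener–Schwartz estimate gives
$$|\Phi(z)|\le\tau^Ce^{\tau(h_S(\operatorname{Re}z)-1)}.\tag{2}$$
The same holds for derivatives of any fixed order.

Put $z_0=x+i\xi$. Steps 1–4 prove that, for some $c>0$,
$$|\Phi(z)|\le e^{-c\tau}\quad\text{for all $z$ near $z_0$ with }|\operatorname{Re}z|=1.\tag{3}$$
Step 5 deduces that $x\notin S$, a contradiction.

**Step 1: reduction to a torus.** Let $|\operatorname{Re}z|=1$, and set $u(g)=\Phi(g^{-1}z)$ on $G_{\mathbb C}$. Suppose $0<\varepsilon\le1$, $|z-z_0|\le\varepsilon^2$, and $Y\in\mathfrak g$ has $|Y|\le1$. Then
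$$\operatorname{Re}(e^{i\varepsilon Y}z)=x-\varepsilon Y\xi+O(\varepsilon^2).$$
We have $h_S(y)\le|y|$ for all $y$, and $h_S(y)=1-\frac12\operatorname{dist}(y,S)^2$ for unit $y$. So for $g\in G$, (2) gives
$$|u(e^{-i\varepsilon Y}g)|\le\tau^C\exp\tau\big(\varepsilon\langle J,Y\rangle+C\varepsilon^2\big),\tag{4}$$
$$|u(e^{-i\varepsilon Y}g)|\le\tau^C\exp\tau\big(-\tfrac12\operatorname{dist}(g^{-1}x,S)^2+C\varepsilon\big).\tag{5}$$
These bounds also hold for derivatives of fixed order, and $C$ does not depend on $\varepsilon$.

Put $c_\mu=d_\mu\int_Gu(g)\chi_\mu(g^{-1})dg$. This vanishes unless $\mu\in\Lambda(f)$. By Schur's lemma,
$$\Psi(t):=\int_Gu(ge^tg^{-1})\,dg=\sum_\mu c_\mu\,\chi_\mu(e^t)/d_\mu\qquad(t\in\mathfrak t).$$
Let $W$ be the Weyl group, $\rho$ the half-sum of positive roots, $\Delta$ the Weyl denominator, and $d(\nu)=\prod_{\alpha>0}\langle\alpha,\nu\rangle/\langle\alpha,\rho\rangle$. Weyl's character and dimension formulas give
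$$U(t):=d(-i\partial_t)(\Delta\Psi)(t)=\sum_\nu a_\nu e^{i\langle\nu,t\rangle},$$
where $a_{\sigma(\mu+\rho)}=c_\mu$ for $\sigma\in W$ and all other coefficients vanish.

The function $U$ is periodic and extends to an entire function on $\mathfrak t_{\mathbb C}$. Moreover $|a_\nu|\le\tau^C$ and
$$U(0)=|W|\,\Phi(z).$$
We estimate $U(t-i\varepsilon y)$, for $t,y\in\mathfrak t$ and $|y|=1$, by applying (4) or (5) to
$$ge^{t-i\varepsilon y}g^{-1}=e^{-i\varepsilon\operatorname{Ad}_gy}\cdot ge^tg^{-1}.$$

**Step 2: the coefficients concentrate near $\tau WJ$.** For unit $y\in\mathfrak t$, let $m(y)=\max_g\langle J,\operatorname{Ad}_gy\rangle$. Then $m(y)\le1$, with equality only for $y\in WJ$. Shift the contour in the integral for $a_\nu$ by $-i\varepsilon\nu/|\nu|$. By (4),
$$|a_\nu|\le\tau^C\exp\big(-\varepsilon|\nu|+\varepsilon\tau\,m(\nu/|\nu|)+C\varepsilon^2\tau\big).$$

Next, the integral defining $c_\mu$ is unchanged when $g$ is replaced by $e^{i\varepsilon J}g$ in the integrand, by invariance and holomorphy. We have $|\chi_\mu(g^{-1}e^{-i\varepsilon J})|\le d_\mu e^{\varepsilon|\mu|}$ and $|\mu|\le|\mu+\rho|$. So (4) with $Y=-J$ gives
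$$|a_\nu|\le\tau^C\exp\big(\varepsilon|\nu|-\varepsilon\tau+C\varepsilon^2\tau\big)\qquad(|\nu|\le\tau).$$

Given $\delta>0$, compactness yields $\delta_1>0$ such that $\operatorname{dist}(p,WJ)\ge\delta$ implies $|p|\le1-\delta_1$ or $|p|\ge m(p/|p|)+\delta_1$. Apply the two estimates with $\varepsilon=\varepsilon_1$ small compared with $\delta_1$. We obtain $c_1>0$ such that
$$|a_\nu|\le\tau^Ce^{-c_1(\tau+|\nu|)}\quad\text{if }\operatorname{dist}(\nu/\tau,WJ)\ge\delta\text{ and }|z-z_0|\le\varepsilon_1^2.\tag{6}$$

**Step 3: smallness near a hemisphere.** By (1), there are a compact neighbourhood $\Omega\subset\mathfrak b$ of a hemisphere and a number $a>0$ such that
$$e^{-t}x\notin S\qquad\text{for }t\in\Omega':=\Omega+[-a,a]J.$$
For $q=0$, take $\Omega$ empty.

If $\langle J,\operatorname{Ad}_gJ\rangle=1$, then $g$ fixes $J$ and hence every $t\in\Omega'\subset\mathfrak z(J)$. By compactness there is $c_0>0$ such that, for all $g\in G$ and $t\in\Omega'$,
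$$\langle J,\operatorname{Ad}_gJ\rangle\le1-c_0\quad\text{or}\quad\operatorname{dist}(ge^{-t}g^{-1}x,S)\ge c_0.$$
Decrease $c_0$ so that also $\langle J',J\rangle\le1-2c_0$ for all $J'\in WJ\setminus\{J\}$.

Now fix $\delta<\min(\delta_0,c_0/8)$, and take $c_1,\varepsilon_1$ from Step 2. Then fix a sufficiently small $\varepsilon<\min(a,c_1,\varepsilon_1)$, and let $|z-z_0|\le\varepsilon^2$. Using (4) in the first alternative and (5) in the second, we get
$$|U(t-i\varepsilon J)|\le\tau^Ce^{\tau\varepsilon(1-c_0/2)}\qquad(t\in\Omega').$$

Define
$$P(t)=\sum_{|\nu-\tau J|<\delta\tau}a_\nu e^{i\langle\nu-\tau J,t\rangle}.$$
In $U(t-i\varepsilon J)$, the terms covered by (6) contribute $O(1)$. The terms within $\delta\tau$ of some $\tau J'$ with $J'\ne J$ contribute at most $\tau^Ce^{\tau\varepsilon(1-c_0)}$. Hence
$$|P(t-i\varepsilon J)|\le\tau^Ce^{-\tau\varepsilon c_0/2}\qquad(t\in\Omega').$$

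For $t\in\Omega$, consider $s\mapsto P(t+sJ)$ on the square $|\operatorname{Re}s|,|\operatorname{Im}s|\le\varepsilon$. It is bounded by $\tau^Ce^{\tau\varepsilon\delta}$, and the last estimate holds on the bottom side. That side has harmonic measure $1/4$ at the centre. Therefore
$$|P(t)|\le\tau^Ce^{-\tau\varepsilon(c_0/8-\delta)}\qquad(t\in\Omega).$$

**Step 4: use of sparsity.** The sum $P$ has $o(\tau^q)$ nonzero terms, and it is bounded by $\tau^C$ on $\mathfrak t$. Lemma 2.1, applied to $\tau^{-C}P|_{\mathfrak b}$, shows that $P(0)$ is exponentially small, uniformly in $z$. For $q=0$ we simply have $P=0$.

By Weyl symmetry and (6), $U(0)$ differs from $|WJ|\,P(0)$ by an exponentially small amount. This proves (3).

**Step 5: the contradiction.** Since $\xi$ is an exterior normal and $S$ is compact,
$$\langle\xi,p-x\rangle\le C|p-x|^2=2C(1-\langle x,p\rangle)\qquad(p\in S).$$
Also $\xi\perp x$. So there is $s_0>0$ with $h_S(x+s\xi)\le1$ for $0\le s\le s_0$. For all real $s$ we have $h_S(x+s\xi)\le1+Cs^2$.

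For a unit vector $x'$ near $x$, consider the subharmonic function
$$w(s)=\tau^{-1}\log|\Phi(x'+s\xi)|,$$
and put $\gamma=|x'-x|+C\tau^{-1}\log\tau$. By (2), $w\le\gamma$ on the rectangle $0\le\operatorname{Re}s\le s_0$, $|\operatorname{Im}s|\le2$, and $w\le\gamma+C|s|^2$ near $0$. By (3), $w\le-c$ on a fixed segment of the imaginary axis around $i$.

Let $\omega$ be harmonic in the rectangle, with continuous boundary values in $[0,c]$ that are supported in this segment and not identically zero. Then $w\le\gamma-\omega$ in the rectangle. By Hopf's lemma, $\omega(s)\ge c_2\operatorname{Re}s$ near $0$, with $c_2>0$. Averaging over a small circle $|s|=\eta$ gives
$$w(0)\le\gamma-c_2\eta/\pi+C\eta^2.$$

Fix $\eta$ small. We conclude that $\Phi(x')$ is exponentially small, uniformly for unit $x'$ near $x$. But $\Phi(x')=\langle f,e^{-\tau|x'-\cdot|^2/2}\rangle$. So a constant multiple of $\tau^{(D-1)/2}\Phi$ converges to $f$ as a distribution on the sphere. Hence $f$ vanishes near $x$, contradicting $x\in S$. ∎

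## 4. Proof of Theorem A

**Reduction to invariant distributions.** Choose $\mu$ with $f_\mu\ne0$. Since $f_\mu$ is analytic, $(gf_\mu)(o)\neq0$ for some $g$ arbitrarily close to the identity. The $K$-average of $gf$ is then nonzero and satisfies the same vanishing hypothesis. Its spectrum lies in $\Lambda(f)$. So we may assume that $f$ is $K$-invariant.

Let $S=\operatorname{supp}f$ and $S_0=\{\theta\in\mathfrak a:e^\theta o\in S\}$. Then $S_0$ is closed, nonempty and disjoint from $\mathfrak a^{(r)}$.

An exterior normal $\xi\in\mathfrak a$ of $S_0$ at $\theta$ gives an exterior normal of $S$ at $e^\theta o$, with moment $\xi$. To see this, recall that the flat is a section of the polar action of $K$ [13]. So the distance from a point of the flat to a $K$-orbit is realized by a geodesic in the flat. For small $s>0$, the open ball in $\mathfrak a$ with centre $\theta+s\xi$ and radius $s|\xi|$ misses $S_0$. The corresponding geodesic ball of $X$ therefore misses $S$, and $e^\theta o$ lies on its boundary.

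Let $\mathfrak a_\xi$ be the intersection of the kernels of the restricted roots that vanish on $\xi$. The root space decomposition shows that $\mathfrak a_\xi\subset\mathfrak z(\xi)$.

**A convex touching function.** Let $T$ be a closed cell of the tiling, of least dimension $q$ among those meeting $S_0$. Then $q\ge r+1$, and $S_0$ misses the relative boundary $\partial T$.

Use orthogonal affine coordinates $(\theta',\theta'')$ in which $T$ spans $\{\theta''=0\}$. Let $\mathfrak b'$ be the direction space of $T$. Choose a small closed ball $B''$ about $0$ such that $S_0$ misses $\partial T\times B''$. Fix $p\notin T$ in the affine span of $T$. For large $M$, the function
$$|\theta'-p|^2-M|\theta''|^2$$
attains its maximum over $S_0\cap(T\times B'')$ in the interior of $T\times B''$. Subtracting a small multiple of the squared distance to a maximum point makes the maximum strict.

Hence there exist pairs $(\psi,\theta)$ with the following properties:

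- $\psi$ is a quadratic polynomial, strictly convex along $\mathfrak b'$;
- $\psi|_{S_0}$ has a strict local maximum at $\theta$;
- $\xi=\nabla\psi(\theta)\ne0$.

Choose such a pair for which the fewest roots vanish on $\xi$.

**Sliding.** Take a small closed ball $B$ about $\theta$, and put
$$h(v)=\max_{y\in S_0\cap B}\psi(y+v).$$
For small $v$, every maximum point $y_v$ is near $\theta$, and $\xi_v=\nabla\psi(y_v+v)$ is near $\xi$. So every root vanishing on $\xi_v$ vanishes on $\xi$. The maximum at $y_v$ can again be made strict without changing the gradient. By minimality the two sets of roots coincide, so $\xi_v\in\mathfrak a_\xi$.

The function $h$ is locally Lipschitz, and $\nabla h(v)=\xi_v$ wherever it is differentiable. Hence near $0$ it is constant in the directions of $\mathfrak a_\xi^\perp$.

Let $\pi$ be the orthogonal projection onto $\mathfrak a_\xi$. Suppose $t\in\mathfrak b'$ is small and nonzero, and $\theta+\pi t\in S_0$. Then
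$$\psi(\theta+t)\le h(t-\pi t)=h(0)=\psi(\theta).$$
Strict convexity gives $\langle\xi,\pi t\rangle=\langle\xi,t\rangle<0$.

In particular $\pi$ is injective on $\mathfrak b'$. Thus $\mathfrak b=\pi\mathfrak b'\subset\mathfrak z(\xi)$ has dimension $q$, and it satisfies (1) with $v=\xi$ and small $R$. Theorem 3.1 gives $N_f\gtrsim m^q$. ∎

## 5. Proof of Theorem B

We use two elementary facts, here and in §6.

**(F1)** Let $\dim A=a$ and $\operatorname{codim}B=b$, with $a+b=r\le\kappa$. The invariant measure on $Y(A,B)$ is fixed by a copy of $\mathrm O(n-r)$. By the branching rule, its spectrum consists of partitions with at most $r$ nonzero parts. So its counting function is $O(m^r)$. Its support has dimension $(k-a)(n-k-b)$, which equals $(\kappa-r)l$ for one of the choices $(a,b)=(r,0),(0,r)$.

**(F2)** Let $Z\subset\mathrm{Gr}_k$ be a finite union of smooth images of compact manifolds of dimension at most $\kappa l-d$. If a set $S$ meets every rotation of $Z$, then $\mathcal H^d(S)>0$. Indeed, a random rotation of $Z$ meets a given ball of radius $\eta$ with probability $O(\eta^d)$. Sum this bound over a cover of $S$.

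**Part 1.** The principal angles to $E_0$ identify the maximal flat with $(\mathbb R/\pi\mathbb Z)^\kappa$. Use the cubical tiling with vertices $\pi\mathbb Z^\kappa$. On its $r$-skeleton at most $r$ angles are nonzero, so $\dim E\cap E_0\ge k-r$. Theorem A gives the bound.

For optimality, use (F1) for $Y(A,\mathbb R^n)$ with $\dim A=r+1$ and $A\cap E_0=0$. The last assertion follows from (F2), since $\{\dim E\cap E_0\ge k-r\}$ is the image of a compact manifold of dimension $r(n-r)$.

For $r=\kappa-1$, this set lies in $\Xi_F$ if $E_0\subset F$ or $E_0\supset F$. This justifies the remark on Schubert cells in the introduction.

**Part 2.** Let $L$ be a linear space of real $\kappa\times l$ matrices. Put $p(\xi)=(\operatorname{tr}(\xi\xi^T)^i)_{1\le i\le\kappa}$. Let $s(L)$ be the maximal rank of $d(p|_L)$. Equivalently, $s(L)$ is the dimension of the Zariski closure of $p(L)$, which is irreducible.

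**Lemma 5.1.** *We have $\dim L\le s(L)\max(l,2\kappa-3)$. If $\dim L>(\kappa-1)l$, then $s(L)=\kappa$.*

*Proof.* The argument uses ideas of Flanders [10] and Gow [11]. Assume $L\ne0$, and let $\rho$ be the maximal rank in $L$.

If a subspace $L'\subset L$ has smaller maximal rank, then $s(L')<s(L)$. Indeed, the $\rho$-th elementary symmetric function of the eigenvalues of $\xi\xi^T$ is a polynomial in $p$ that vanishes on $L'$ but not on $L$. So by induction it suffices to find such an $L'$ of codimension at most $\max(l,2\kappa-3)$.

The subspaces $L^u=\{\xi\in L:u^T\xi=0\}$ and $L_v=\{\xi\in L:\xi v=0\}$ have codimension at most $l$. We may therefore assume that all of them contain a matrix of rank $\rho$. Then $\rho\le\kappa-1$.

If $\xi\in L$ has rank $\rho$, then $L(\ker\xi)\subset\operatorname{im}\xi$, since otherwise a perturbation of $\xi$ in $L$ has larger rank. The transposed statement gives $\dim u^TL\le\rho$ for every $u$.

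The manifold $\{(\xi,v):\xi\in L,\ \operatorname{rank}\xi=\rho,\ \xi v=0\}$ projects onto $\mathbb R^l$. By Sard's theorem the projection is a submersion at some $(\xi,v)$. This means that for every $v'$ there is $\xi'\in L$ with $\xi'v+\xi v'=0$. Hence $Lv=\operatorname{im}\xi$, and $L_v$ has codimension $\rho$.

Every matrix of rank $\rho$ in $L_v$ has image containing $Lv$, and hence equal to $Lv$. By density, all matrices in $L_v$ have image inside $Lv$.

Pick $0\neq u\in Lv$ and put $L'=L_v\cap L^u$. Its elements have image in $Lv\cap u^\perp$, so they have rank less than $\rho$. Moreover $u^TL_v\subsetneq u^TL$, because only the first space annihilates $v$. So
$$\operatorname{codim}L'\le\rho+(\rho-1)\le2\kappa-3.$$

For the second assertion, Flanders' theorem [10] says that a space of dimension greater than $(\kappa-1)l$ contains a matrix of rank $\kappa$. Pass to $L^u$ with $u\neq0$, which is a space of $(\kappa-1)\times l$ matrices, and induct on $\kappa$. ∎

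Now let $M$ be the submanifold, let $E\in M$ be the given point of the support, and let $L$ be the normal space of $M$ at $E$. Every nonzero element of $L$ is an exterior normal of the support.

Identify $T_E\mathrm{Gr}_k$ with the skew matrices that interchange $E$ and $E^\perp$. Choose $0\ne J\in L$ at which $d(p|_L)$ has rank $s(L)$. The gradients of the components of $p$ at $J$ are multiples of $J,J^3,\dots,J^{2\kappa-1}$, and these lie in $\mathfrak z(J)$.

Choose $s(L)$ of these gradients with independent projections to $L$, and let $\mathfrak b$ be their span. Then $\mathfrak b\cap T_EM=0$, so $e^tE\notin M$ for small nonzero $t\in\mathfrak b$. Theorem 3.1 gives $N_f\gtrsim m^{s(L)}$. The stated bounds follow from Lemma 5.1, and their optimality from (F1). ∎

## 6. Proof of Theorem C

A covector at $E$ is an element of $\operatorname{Hom}(\mathbb R^n/E,E)$, and its rank is $\mathrm{GL}_n$-invariant. Call a nonempty closed set *admissible* if all its exterior normals have rank at most $r$.

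The support of a nonzero $f\in\mathcal A$ is admissible. Indeed, up to scale and signs, the coordinates of the dominant moment $J$ are the singular values of the normal. By Theorem 3.1 with $q=0$, $J$ is a limit of points $\mu/\tau$ with $\mu\in\Lambda(f)$ and $\tau\to\infty$. So its $(r+1)$-st coordinate is zero.

Admissibility is preserved by $\mathrm{GL}_n$. It is also preserved by Hausdorff limits: a local maximum on the limit set can be made strict, and it is then a limit of local maxima on the approximating sets.

Choose a basis with $F_m=\langle e_1,\dots,e_m\rangle$, and put $F^m=\langle e_{m+1},\dots,e_n\rangle$. For a $k$-subset $I\subset\{1,\dots,n\}$, use the chart in which $E$ is spanned by the vectors $e_i+\sum_{j\notin I}x_{ji}e_j$, $i\in I$. The Schubert cell $C_I$ and the opposite cell $C^I$ are
$$C_I=\{x_{ji}=0\text{ for }j>i\},\qquad C^I=\{x_{ji}=0\text{ for }j<i\}.$$
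In the componentwise order,
$$\overline{C_I}=\bigcup_{I'\le I}C_{I'},\qquad\overline{C^I}=\bigcup_{I'\ge I}C^{I'}.$$
For $a+b=r$, put $I_{ab}=\{b+1,\dots,b+k-a\}\cup\{n-a+1,\dots,n\}$. Then
$$\overline{C_{I_{ab}}}=\{\dim E\cap F_{k-a+b}\ge k-a\},\qquad\overline{C^{I_{ab}}}=Y(F^{n-a},F^b).$$

**Lemma 6.1.** *Every admissible set $S$ meets a cell $C^I$ with $I\le I_{ab}$ for some $a+b=r$.*

*Proof.* Take a cell $C^I$ of largest dimension that meets $S$. Near a point of $S\cap C^I$ we have $S\subset C^I$. So every conormal of $C^I$ at that point has rank at most $r$.

The conormal space is spanned by the $dx_{ji}$ with $j\notin I$, $i\in I$, $j<i$. The bipartite graph formed by these pairs therefore has no matching of size $r+1$. As in [18], we apply König's theorem. The edges are covered by $a$ elements of $I$ and $b$ elements of its complement, with $a+b=r$.

The remaining $k-a$ elements of $I$ precede the remaining $n-k-b$ elements of the complement. So the $k-a$ smallest elements of $I$ are at most $k-a+b$. This says that $I\le I_{ab}$. ∎

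**Part 4.** Choose the basis so that the given variety is the closure of an opposite cell. If it contains a support, Lemma 6.1 shows that it contains some $\overline{C^{I_{ab}}}=Y(F^{n-a},F^b)$. The converse is (F1).

**Part 1.** Suppose an admissible set $S$ misses $Z_r$. Let $g_te_j=t^je_j$, and let $S_\infty$ be a Hausdorff limit of $g_tS$ along a sequence $t\to\infty$. Then $S_\infty$ is admissible.

Fix $a+b=r$ and put $m=k-a+b$. Let $\pi$ be the projection onto $F^m$ along $F_m$. It has rank at least $a+1$ on every $E\in S$. By compactness, each such $E$ contains an $(a+1)$-dimensional subspace on which $|\pi y|\ge c|y|$, with $c>0$ independent of $E$. The image of this subspace under $g_t$ makes an angle $O(1/t)$ with $F^m$.

Hence $\dim E\cap F^m\ge a+1$ on $S_\infty$. On a cell $C^I$ with $I\le I_{ab}$, this dimension is at most $a$. This contradicts Lemma 6.1, so $Z_r$ is a uniqueness set.

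Conversely, $Y(F^{n-a},F^b)$ meets only cells $C_I$ with $I\ge I_{ab}$. So it is disjoint from any union of Schubert varieties that does not contain $\overline{C_{I_{ab}}}$. By (F1), such a union is not a uniqueness set.

**Parts 2 and 3.** The component $\overline{C_{I_{ab}}}$ is the image of the compact manifold of pairs $E'\subset E$ with $E'\subset F_{k-a+b}$ and $\dim E'=k-a$. This manifold has dimension $(k-a)b+a(n-k)\le rl$.

Every support meets every rotation of $Z_r$. By (F2) it has positive $\mathcal H^{(\kappa-r)l}$-measure. By (F1), this dimension is attained by some $Y(A,B)$.

Every uniqueness set meets all rotations of this $Y(A,B)$. By (F2) it has positive $\mathcal H^{rl}$-measure. This dimension is attained by $Z_r$. ∎

## 7. Proof of Theorem D

Put $u=\mathcal Ch$ and $E_0=F^\perp$. On each flat through $E_0$, with principal angles $\theta_i$, the function $u$ and its first two derivatives vanish on every hyperplane $\theta_i=\pi/2$. Taylor's formula, applied in each angle in turn, gives
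$$|u|\le C\prod_i|\cos\theta_i|^3,$$
uniformly over the flats.

For $X\in\operatorname{Hom}(E_0,F)$ with graph $E_X$, we have $\prod_i\cos\theta_i=\det(1+X^TX)^{-1/2}$. Define
$$g(X)=\det(1+X^TX)^{1/2}u(E_X)=\int|\det(A+BX)|\,h(E')\,dE',$$
where the rows of $(A\ B)$ form an orthonormal basis of $E'$. Then $|g(X)|\le C\det(1+X^TX)^{-1}$.

Fix all entries of $X$ except a $2\times2$ block $Y$. By the Cauchy–Binet formula,
$$|g|\le\frac{C}{1+|Y|^2+(\det Y)^2}.$$
In suitable orthonormal coordinates $(x,y)\in\mathbb R^2\times\mathbb R^2$ we have $2\det Y=Q:=|x|^2-|y|^2$. With $\sigma=|x|^2+|y|^2$,
$$\int|g|^2\,dY\le C\int_0^\infty\!\!\int_{\mathbb R}\frac{dQ\,d\sigma}{(1+\sigma+Q^2)^2}<\infty.$$

We claim that $\Box^3g=0$, where $\Box=\Delta_x-\Delta_y$. Away from the origin, $\Box\varphi(Q)=4Q\varphi''(Q)+8\varphi'(Q)$. Hence
$$\Box|Q|=8\operatorname{sgn}Q,\qquad\Box\operatorname{sgn}Q=8\delta(Q)=8\pi\int_{\mathrm{SO}(2)}\delta(y-Rx)\,dR.$$
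Both identities hold across the origin, since their degrees of homogeneity exceed $-4$. Each $\delta(y-Rx)$ is annihilated by $\Box$. So $\Box^3|\det Y|=0$.

For generic $(A,B)$, Sylvester's determinant identity gives $\det(A+BX)=c\det(1_2+YM)$, with $M$ an invertible $2\times2$ matrix. This is a multiple of a translate of $\det Y$. By continuity, $\Box^3|\det(A+BX)|=0$ for all $(A,B)$, which proves the claim.

The Fourier transform of $g$ in $Y$ is therefore an $L^2$ function supported on a quadric. So $g=0$, and hence $u=0$.

For sharpness, take $u(E)=\cos^2(E,E_0)$. It vanishes on $\Xi_F$ together with its first derivatives. It is a matrix coefficient of $\Lambda^k\mathbb R^n\otimes\Lambda^k\mathbb R^n$, so its spectrum lies in $\{\lambda_1\le2\}$. By [3], it is the cosine transform of a smooth function. ∎

## 8. Proof of Theorem E

Following Faifman–Hofstätter [9], we study restrictions through the Alesker–Fourier transform and differential forms. Put $j=n-k\ge2$. We use three known results.

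**(V1)** A $k$-homogeneous valuation that vanishes on all $(k+1)$-dimensional subspaces is zero (Klain [16], Schneider [21]).

**(V2)** Alesker's Fourier transform is a parity-preserving isomorphism $\phi\mapsto\psi$ from smooth valuations of degree $k$ to smooth valuations of degree $j$. It turns restriction to $H$ into pushforward under the projection to $H$ [2, §§3, 6]. Explicitly, let $\dim H=k+1$ and let $Q$ be a unit cube in $H^\perp$. Then $\phi|_H=0$ if and only if the coefficient of $\varepsilon^{j-1}$ in $\psi(L+\varepsilon Q)$ vanishes for all convex bodies $L\subset H$. By McMullen's polynomiality, this coefficient equals $\frac d{dt}\big|_{0}\psi(Q+tL)$.

**(V3)** Let $\alpha=\langle x,dy\rangle$ be the contact form on $\mathbb R^n\times S^{n-1}\ni(y,x)$. A smooth valuation $\psi$ of degree $j$ is the integral over the normal cycle of a translation-invariant form $\omega$ of bidegree $(j,n-1-j)$. Rumin's local construction changes $\omega$ by a multiple of $\alpha$ so that $d\omega=\alpha\wedge\beta$, where $\beta$ is translation-invariant of bidegree $(j-1,k)$ [1, 5].

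If the support function $h_L$ is smooth, the normal cycle of $Q+tL$ is the image of that of $Q$ under $(y,x)\mapsto(y+t\nabla h_L(x),x)$. Cartan's formula and Stokes' theorem give
$$\frac d{dt}\Big|_0\psi(Q+tL)=\int_{\operatorname{nc}(Q)}h_L\,\beta=\int_{S^{n-1}\cap H}h_L(x)\,b(x,H)\,dx.\tag{7}$$
The second equality holds because, by bidegree, only $Q\times(S^{n-1}\cap H)$ contributes. Up to a fixed sign,
$$b(x,H)=\beta_x(v_1,\dots,v_{j-1};w_1,\dots,w_k),$$
where $(x,v,w)$ is a positive orthonormal basis and the $v_i$ span $H^\perp$. By continuity, (7) holds for all $L$.

Differences of support functions are dense in the continuous functions on a sphere. Hence
$$\phi|_H=0\iff b(x,H)=0\ \text{ for all unit }x\in H.\tag{8}$$
For fixed $x$, the function $b(x,\cdot)$ is real analytic on the connected manifold $\{H:H\ni x\}$.

**Suppose $Z$ covers $\mathbb R^n$.** Let $\phi$ vanish on all $H$ near $Z$. Convolving with an approximate identity on $\mathrm{GL}_n$, we may assume that $\phi$ is smooth. For every $x$, (8) shows that $b(x,\cdot)$ vanishes on a nonempty open set, and hence identically. By (8) and (V1), $\phi=0$.

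**Suppose $Z$ does not cover $\mathbb R^n$.** By compactness, a pair of small antipodal caps is disjoint from all $H$ near $Z$. Choose a nonzero smooth function $g$ of the required parity supported in these caps. Put
$$\psi(L)=\int g\,dS_j(L,\cdot),$$
where $S_j$ is the $j$-th area measure.

This valuation is smooth. It is nonzero, because its first variation at the ball is a positive multiple of $(\Delta_{S^{n-1}}+n-1)g$, and $g$ is not linear. Its forms $\omega$ and $\beta$ are supported over the caps. By (8), the corresponding nonzero $\phi\in\mathrm{Val}^\pm_k$ vanishes on all $H$ near $Z$. ∎
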